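\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{andreev}{Andreev's Theorem}

\newcommand{\W}{\mathsf{W}}
\newcommand{\So}{\mathsf{S}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\dg}{^\circ}
\newcommand{\eps}{\varepsilon}

\title{Drawing 1-Planar Graphs with Optimal Crossing Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{1-planar} if it can be drawn with at most one crossing per edge. It is \emph{RAC} if it has a straight-line drawing in which all crossings are at right angles. Graphs with independent crossings are known to be RAC, whereas 1-planar graphs in general are not. We prove that this failure disappears under any positive tolerance: for every $\eps>0$, every 1-planar graph has a straight-line drawing in which all crossing angles exceed $90\dg-\eps$. We then require the drawing itself to be 1-planar. We prove that every graph with a straight-line 1-planar drawing has one in which all crossing angles exceed $60\dg-\eps$, and that $60\dg$ is best possible. In fact, the supremum of the attainable angles is always either $60\dg$ or $90\dg$, and we characterize the two cases by forbidden configurations. The proofs combine Andreev's theorem on hyperbolic polyhedra with a recursion on short separating cycles.
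\end{abstract}

\section{Introduction}\label{se:intro}

When crossings cannot be avoided in a drawing, one would like the edges to be straight, to be crossed rarely, and to cross at large angles. The last requirement is supported by experiments on readability~\cite{HEH}. These goals have led to two of the most studied classes of graphs ``beyond planarity''; see~\cite{DLM} for a survey. A graph is \emph{1-planar} if it has a drawing with at most one crossing per edge. It is \emph{RAC} if it has a straight-line drawing in which crossing edges are perpendicular~\cite{DEL}.

The two classes are incomparable~\cite{EL}. A 1-planar graph with $n$ vertices may have $4n-8$ edges~\cite{PT}, while a RAC graph has at most $4n-10$~\cite{DEL}. Already $K_6$ is 1-planar and not RAC. On the positive side, Brandenburg, Didimo, Evans, Kindermann, Liotta, and Montecchiani~\cite{IC} proved that a 1-planar graph is RAC if its crossed edges form a matching. Such graphs are called \emph{IC-planar}. They asked for a characterization of the graphs that are both 1-planar and RAC, and whether their theorem extends to \emph{NIC-planar} graphs, in which two pairs of crossing edges may share one vertex. It does not~\cite{NIC}.

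The known results for all 1-planar graphs give up either the straight edges or the right angles. One bend per edge suffices for right angle crossings~\cite{BDLMM}. Brandenburg~\cite{Br} showed that every 1-planar graph has geometric thickness at most two, that is, a straight-line drawing whose edges split into two crossing-free sets. Thomassen~\cite{Th} characterized the 1-planar embeddings that can be drawn with straight edges. The last two results do not control the crossing angles.

For a reader, an angle of $89\dg$ is as good as a right angle. Drawings whose crossing angles are at least a given $\alpha<90\dg$ were studied by Dujmovi\'c \emph{et al.}~\cite{DGMW}. It is thus natural to ask how large the angles can be made in straight-line drawings of 1-planar graphs.

\smallskip\noindent{\bf Our Contribution.}
We answer this question both with and without the requirement that the drawing be 1-planar. Call a graph \emph{geometric 1-planar} if it has a straight-line 1-planar drawing. For such a graph $G$, let $\rho(G)$ be the supremum of the smallest crossing angle over all these drawings, where a drawing without crossings has value $90\dg$. We prove the following.

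\begin{itemize}
\item For every $\eps>0$, every 1-planar graph has a straight-line drawing in which all crossing angles exceed $90\dg-\eps$ (Theorem~\ref{th:all}). So the theorem of~\cite{IC} extends to all 1-planar graphs up to an arbitrarily small error. By the edge bounds above, the error cannot be removed.

\item Every geometric 1-planar graph $G$ satisfies $\rho(G)\in\{60\dg,90\dg\}$. The value is $90\dg$ exactly when $G$ has a 1-planar embedding that avoids two configurations (Theorem~\ref{th:gap}). This answers the characterization question of~\cite{IC} in the form in which a single drawing must be 1-planar and have nearly right angles. The value $60\dg$ is taken by $K_6$ (Corollary~\ref{co:k6}).
\end{itemize}

To our knowledge, no positive constant lower bound on $\rho$ was known. The drawings of Theorem~\ref{th:all} cannot always be 1-planar, because geometric 1-planar graphs have at most $4n-9$ edges~\cite{Di}. Our constructions may change the given embedding, and we prove no bounds on their area or running time.

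Several ingredients come from earlier work. Brightwell and Scheinerman~\cite{BS} used circle patterns to draw a planar graph and its dual with perpendicular edges. We use the more general patterns provided by Andreev's theorem~\cite{An}. The augmentation to a triangulated multigraph is as in~\cite{BDLMM}. Letting an exceptional edge cross the fan of edges at one vertex, and inserting small copies of components at separation pairs, are ideas from~\cite{Br}. The main new difficulty is that circle patterns with large angles do not exist in the presence of short separating cycles. We overcome it by a recursion in which the outer vertices are placed at infinity.

Section~\ref{se:pre} gives definitions and two basic operations. Section~\ref{se:poly} derives drawings from hyperbolic polyhedra. Theorems~\ref{th:all} and~\ref{th:gap} are proved in Sections~\ref{se:all} and~\ref{se:gap}. Section~\ref{se:open} lists open problems.

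\section{Preliminaries}\label{se:pre}

The graphs in our theorems are simple, but auxiliary graphs may have parallel edges. As usual, adjacent edges do not cross in a 1-planar embedding. The \emph{crossing angle} of two segments is the smaller of the two angles between them.

\smallskip\noindent{\bf Full graphs.}
The \emph{skeleton} of a 1-planar embedding is the plane graph formed by all vertices and all uncrossed edges. Faces, cycles, and chords of an embedding always refer to its skeleton. A \emph{kite} is a face that is bounded by a 4-cycle and contains its two crossing diagonals. A loopless multigraph with a 1-planar embedding is \emph{full} if every face is a triangle or a kite and no crossed edge has a parallel copy.

A \emph{patch} is a simple graph with a 1-planar embedding such that the outer face is bounded by a 3-cycle or a 4-cycle and contains no edge, and every inner face is a triangle or a kite. Vertices not on the outer cycle are \emph{inner} vertices.

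\begin{lemma}\label{le:full}
Let $G$ be a simple graph with a 1-planar embedding. There is a full graph that contains $G$ as an abstract subgraph, all of whose crossings are crossings of the given embedding. Its outer face is a triangle of new vertices, and the edges of this triangle have no parallel copies.
\end{lemma}

\begin{proof}
Surround $G$ by a new triangle. Around each crossing add four uncrossed edges that closely follow the crossing edges, so that a kite is formed. Add uncrossed edges between different components of the skeleton until it is connected. Insert a vertex in every inner face that is not a kite, and join it to all corners of that face. Finally, as long as some crossed edge has a parallel copy, delete that crossed edge. This turns its kite into two triangles and loses no adjacency.
\end{proof}

\noindent{\bf Drawings with terminals.}
We compactify the plane to a closed disc by adding one point at infinity for each direction. From now on, a \emph{drawing} maps the vertices to distinct points of this disc. Vertices at infinity are called \emph{terminals}, and the others are \emph{finite}. An edge between finite vertices is a segment, an edge from a finite vertex to a terminal is a ray, and edges between terminals are not drawn. Parallel edges are drawn only once. No vertex may lie on an edge that is not incident to it. Consequently edges do not overlap, and edges with a common endpoint do not cross.

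Each edge is a compact arc that depends continuously on its endpoints. So a small movement of the vertices in the disc yields a drawing with the same crossing pairs and nearly the same angles. This includes movements that make a terminal finite.

Let $\Gamma'$ be a drawing with terminals $t_1,\dots,t_k$. A \emph{$\delta$-port} for $\Gamma'$ in a drawing $\Gamma$ is a finite vertex $o$ with exactly $k$ neighbors $v_1,\dots,v_k$, such that for some isometry $\varphi$ the direction from $o$ to each $v_i$ is within $\delta$ of $\varphi(t_i)$. The edges at $o$ are its \emph{spokes}. To \emph{substitute} $\Gamma'$ for $o$, we delete $o$, put a small scaled copy of the finite part of $\varphi(\Gamma')$ in its place, and let each edge that ended at $t_i$ end at $v_i$.

\begin{lemma}\label{le:subst}
For every $\Gamma'$ and $\mu>0$ there is a $\delta>0$ such that substituting a sufficiently small copy of $\Gamma'$ for a $\delta$-port of any drawing $\Gamma$ yields a drawing with the following properties.
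\begin{enumerate}
\item[(i)] Two new edges cross if and only if they cross in $\Gamma'$.
\item[(ii)] A new edge crosses an old edge $f$ only if it ends at some $v_i$ and the spoke $ov_i$ crosses $f$ in~$\Gamma$.
\end{enumerate}
In both cases the crossing angle changes by less than $\mu$.
\end{lemma}

\begin{proof}
Let the scale of the copy tend to zero. In the coordinates of $\Gamma'$, each $v_i$ tends to a point at infinity within $\delta$ of $t_i$. For small $\delta$, the new edges thus form a small perturbation of $\Gamma'$, which gives~(i).

In the coordinates of $\Gamma$, each new edge tends to the point $o$ or to a spoke $ov_i$. It eventually avoids every old vertex and edge that its limit avoids. It does not cross the old edges with which it shares the endpoint $v_i$. It crosses each of the remaining old edges at an angle that tends to the angle made by the spoke.
\end{proof}

\section{Drawings from hyperbolic polyhedra}\label{se:poly}

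We need two special cases of Andreev's theorem~\cite{An}, which we state in terms of the dual graph. The second is the form given in~\cite[Theorem~2.1]{At}.

\begin{andreev}
Let $H$ be a 3-connected plane graph with at least six vertices and with edge labels $\theta(e)\in(0\dg,90\dg]$. Suppose that one of the following holds.
\begin{enumerate}
\item[(A1)] $H$ is a triangulation, every 3-cycle bounds a face and has label sum at least $180\dg$, and every 4-cycle with label sum $360\dg$ bounds the union of two adjacent faces.
\item[(A2)] All labels are $90\dg$, all faces are triangles or quadrangles, and every 4-cycle has two edges on a common face. Moreover, if two edges $ab$ and $bc$ lie on no common face, then $a$ and $c$ lie on no common face.
\end{enumerate}
Then there is a convex hyperbolic polyhedron of finite volume with dual graph $H$ and dihedral angles~$\theta$. Its ideal vertices correspond to the quadrangular faces of $H$ and to the triangular faces with label sum $180\dg$.
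\end{andreev}

\begin{lemma}\label{le:poly}
Let $H$ and $\theta$ be as above, and suppose that the outer face corresponds to an ideal vertex. Then $H$ has a drawing whose terminals are the outer vertices, in which the inner faces are strictly convex polygons, possibly unbounded, that tile the plane. It has the following properties.
\begin{enumerate}
\item[(a)] The directions of consecutive terminals $u,v$ form the angle $180\dg-\theta(uv)$.
\item[(b)] For each terminal $u$ there is a line $\ell_u$, perpendicular to the direction $u$, that contains every finite neighbor $v$ of $u$ with $\theta(uv)=90\dg$. These lines are distinct.
\item[(c)] If all edges of a 3-cycle have label $\alpha$, then its angles at finite vertices are at most $180\dg-\alpha$. If all edges of a 4-cycle have label $\alpha$ and each diagonal has a finite endpoint, then the lines of the diagonals meet at an angle of at least $\alpha$.
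\item[(d)] If a finite vertex has degree four and all its edges have label $90\dg$, then its neighbors form a strictly convex quadrangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Realize the polyhedron $P$ in the Klein model, with the center of the unit ball in its interior. Let $p_v$ be the pole of the plane of the face that corresponds to $v$. The convex hull $P^*$ of these poles is a Euclidean polytope with graph $H$.

Let $t$ be the ideal vertex that corresponds to the outer face. That face of $P^*$ lies in the plane tangent to the sphere at $t$. It contains $t$ in its interior, because the vectors $p_u-t$ to its vertices are the outer normals of a bounded polygon, namely a horospherical section of $P$ near $t$. Project $P^*$ from $t$ onto the opposite tangent plane. The outer vertices go to infinity in the directions $p_u-t$, and the other faces of $P^*$ tile the plane. This is the required drawing.

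On the sphere, our projection is the stereographic one. The plane of an outer vertex $u$ meets the sphere in a circle that is mapped to a line $\ell_u$. These lines bound a polygon whose angles are the labels of the outer edges and whose outer normals are the terminals. This gives~(a). The circle of an inner vertex $v$ is mapped to a circle, of radius $r_v$ say, whose center is the image of $p_v$. A circle orthogonal to a line has its center on that line, which gives~(b).

In the upper half-space model, $P$ lies above the hemispheres over all these circles, and each hemisphere carries a face of $P$. So no circle lies inside another, that is, $|uv|\ge|r_u-r_v|$ for all finite $u,v$. For an edge $uv$ we have
\[
|uv|^2=r_u^2+r_v^2+2r_ur_v\cos\theta(uv).
\]
Let $s=\cos\alpha\ge0$. In a triangle $abc$ with labels $\alpha$,
\[
2\,|ab|\,|ac|\cos\angle bac=2r_a^2+2sr_a(r_b+r_c)-2sr_br_c\ \ge\ -2s\,|ab|\,|ac|.
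\]
In a quadrangle $abcd$ with labels $\alpha$, the angle $\psi$ between the diagonals satisfies
\[
2\,|ac|\,|bd|\cos\psi=\bigl|\,|ab|^2+|cd|^2-|bc|^2-|da|^2\bigr|=2s\,|r_a-r_c|\,|r_b-r_d|\ \le\ 2s\,|ac|\,|bd|.
\]
This proves (c) for cycles of finite vertices. If the cycle has one terminal or two consecutive ones, apply a M\"obius transformation close to the identity that turns their half-planes into large discs, and pass to the limit.

For (d), let $k$ be such a vertex. The planes of its neighbors are orthogonal to the plane of $k$, so their poles lie in that plane. They are therefore the vertices of a plane section of the cone of $P^*$ at $p_k$. This section is a strictly convex quadrangle contained in $P^*$, and its plane does not contain~$t$. Hence its projection is strictly convex.
\end{proof}

\section{Nearly right angles for all 1-planar graphs}\label{se:all}

Fix $\eps>0$, and call a drawing \emph{good} if all its crossing angles exceed $90\dg-\eps$. By Lemma~\ref{le:subst}, substituting a good drawing for a sufficiently accurate port of a good drawing gives a good drawing. Every port in this section can be made as accurate as we wish, after the drawings to be substituted have been chosen.

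Terminals named $\W,\So,\E,\N$ are always placed in the directions left, down, right, and up, respectively. A finite vertex is \emph{lowest} if it lies strictly below all other finite vertices, and \emph{highest} if it lies strictly above them. The construction rests on a simple observation. A horizontal ray from a lowest or highest vertex crosses only vertical rays. So an edge from such a vertex to $\W$ or $\E$ can be added to a good drawing.

\begin{lemma}\label{le:patch}
Let $G$ be a patch.
\begin{enumerate}
\item[(Q)] Suppose that the outer cycle is $(\W,\So,\E,\N)$ and has no chord. Then $G$ has a good drawing with these terminals. If $(\W,\So,y)$ is a face, we may require $y$ to be lowest. If $(\E,\N,z)$ is a face, we may require $z$ to be highest. If $y\neq z$, we may require both.
\item[(T)] Suppose that the outer cycle is $(\W,\E,\N)$. Then $G$ has a good drawing with these terminals. We may impose either one of the following requirements:
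\begin{enumerate}
\item[(T1)] if $(\E,\N,z)$ is a face and $z$ is an inner vertex, then $z$ is highest;
\item[(T2)] if $(\W,\E,x)$ is a face and $x$ is an inner vertex, then $x$ is lowest.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both statements by induction on the number of inner vertices. If there are none, there is nothing to draw. Recall that chords are uncrossed, so in (Q) opposite terminals may be joined by a crossed edge.

\medskip\noindent{\bf Proof of (T).}
The inner face at $\W\E$ is a triangle $(\W,\E,x)$ or a kite $(\W,\E,x,y)$ with diagonals $\W x$ and $\E y$. Since $G$ is simple, $x$ and $y$ are inner vertices. Delete $\W\E$, and in the second case also $\E y$. We obtain a patch $G'$ with outer cycle $(\W,x,\E,\N)$ and fewer inner vertices. In the second case, $(\W,x,y)$ is a face of $G'$. Place $x$ at the origin and draw its edges to the terminals.

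\smallskip\noindent{\bf Case 1:} $x\N$ is not a chord of $G'$.
Apply (Q) to $G'$, with $x$ in the role of $\So$. Require $y$ to be lowest if there was a kite, and $z$ to be highest if (T1) asks for it. Here $y\ne z$, since $\E y$ is crossed in $G$ and $\E z$ is not. If there was a kite, add the ray $y\E$ to this drawing.

Substitute the result for a port at $(\sigma,1)$ with neighbors $\W,x,\E,\N$, where $\sigma>0$ is small. The only possible crossing of a spoke is a right angle crossing with $x\N$. In the resulting drawing $x$ is lowest, and $z$ is highest if required.

\smallskip\noindent{\bf Case 2:} $x\N$ is a chord of $G'$.
It splits $G'$ into patches $G_1$ and $G_2$ with outer cycles $(\W,x,\N)$ and $(x,\E,\N)$. Draw both by (T). Substitute $G_2$ for a port at $(1,\sigma)$.

If $(\W,\E,x)$ is a face and (T2) is required, substitute $G_1$ for a port at $(-1,\sigma)$. Then $x$ is lowest. Otherwise use a port at $(-1,-\sigma)$, whose spoke to $\N$ crosses $x\W$ at a right angle. If there was a kite, apply (T2) to $G_1$. Then $y$ is lowest in the whole drawing, and we add the ray $y\E$. To meet (T1) when $z\ne x$, apply (T1) to $G_2$. When $z=x$, the patch $G_2$ has no inner vertex, and $x$ is already highest.

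\medskip\noindent{\bf Proof of (Q).}
Consider the induced subgraphs of the skeleton that contain the outer cycle and at least one inner vertex, and all of whose faces are bounded by 3-cycles or 4-cycles. The skeleton itself is one. Let $H$ be one with the fewest vertices. Then
\begin{equation}\label{eq:empty}
\text{every 3-cycle and every 4-cycle of $H$ has a side that contains no vertex of $H$.}
\end{equation}
This is clear for the outer cycle. Any other such cycle passes through an inner vertex, because there is no chord. If it enclosed vertices of $H$, we could delete them.

Each inner face of $H$ bounds a patch of $G$ with fewer inner vertices than $G$. Since $H$ is induced, the outer cycle of this patch has no chord, so the induction hypothesis applies to it. Every edge of $G$ is an edge of $H$, is a diagonal of a face of $H$, or is incident to an inner vertex of one of these patches. It therefore suffices to find a good drawing of $H$ and of all diagonals of its inner faces, with a port for every face that contains a vertex of $G$. Diagonals that are not edges of $G$ are deleted at the end.

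Let $f_y$ and $f_z$ be the inner faces of $H$ at $\W\So$ and at $\E\N$. They are distinct. Suppose that $y$ must be lowest. If $y\in H$, then $f_y=(\W,\So,y)$ needs no port, and we shall make $y$ lowest. If $y\notin H$, we shall make the port of $f_y$ lowest, with all its spokes nearly parallel to the axes. This is enough, because $y$ can be made lowest within its patch. If $f_y$ is a quadrangle, this follows from~(Q). If $f_y=(\W,\So,p)$, apply (T1) with $(p,\W,\So)$ in the roles of $(\W,\E,\N)$ and rotate by $180\dg$. The requirement on $z$ is treated symmetrically.

\smallskip\noindent{\bf Case 1:} $H$ has a single inner vertex $m$.
Place $m$ at the origin with rays to all four terminals. Each inner face consists of $m$ and two or three consecutive terminals, and every quadrangular face is $f_y$ or $f_z$. Let $\sigma>0$ be small, and place the ports that are needed as follows.
\begin{itemize}
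\item The port of $f_y$ is at $(\sigma,-1)$ if $f_y=(m,\W,\So,\E)$, and at $(-1,-2\sigma)$ otherwise.
\item The port of $f_z$ is at $(\sigma,1)$ if $f_z=(m,\E,\N,\W)$, and at $(1,2\sigma)$ otherwise.
\item The ports of the faces $(m,\N,\W)$ and $(m,\So,\E)$ are at $(-1,\tau)$ and $(1,\tau)$. Here $\tau=-\sigma$ if $m$ must be highest, and $\tau=\sigma$ otherwise.
\end{itemize}
Every edge is horizontal, vertical, or nearly so, and no two edges of the same kind cross. As $m$ is not required to be both lowest and highest, all requirements are met.

\smallskip\noindent{\bf Case 2:} $H$ has at least two inner vertices.
We first verify (A2). Let $(a,b,c,d)$ be a quadrangular face of $H$, possibly the outer one. Suppose that $a$ and $c$ are joined by an edge, or by a path of length two that avoids $b$ and $d$. This edge or path divides the complement of the face into two regions, each bounded by a cycle of length at most four. Each of the two cycles has $b$ or $d$ on its other side. By~\eqref{eq:empty}, neither region contains a vertex. So $H$ has at most five vertices, a contradiction.

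Hence opposite vertices of a face are not adjacent and have no common neighbor outside that face. It follows that two faces share at most one vertex or one edge, so $H$ is 3-connected. By~\eqref{eq:empty}, every 3-cycle bounds a face, and every 4-cycle bounds a face or two adjacent triangles. Together these facts give~(A2).

Take the drawing of Lemma~\ref{le:poly} with all labels $90\dg$. By (a), we may assume that the terminals have their prescribed directions. By (c), the diagonals of each inner quadrangle cross at a right angle inside it. Since the faces are strictly convex, every finite vertex has an edge that goes downward. So a finite vertex of minimum ordinate is adjacent to $\So$, and it lies on $\ell_{\So}$ by~(b). The same holds in the other three directions. Thus all finite vertices lie in the rectangle bounded by the four lines, and none of them is adjacent in $H$ to two opposite terminals.

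We assign an \emph{anchor} to every inner face.
\begin{itemize}
\item For a quadrangle, take the crossing point of the diagonals.
\item For a bounded triangle, take the foot of the altitude on a longest side.
\item A triangle with one terminal is a half-strip with two right angles, by (b). Take the midpoint of its bounded side.
\item A triangle with two terminals is a quadrant. Take an interior point of its horizontal side.
\end{itemize}
From each anchor, the vertices of its face are seen in exactly the directions needed for (Q) or (T), up to an isometry. All anchors lie in the closed strip between $\ell_{\So}$ and $\ell_{\N}$. The anchor of $f_y$ lies on $\ell_{\So}$, and that of $f_z$ lies on $\ell_{\N}$.

Let $\sigma>0$ be small. If $y$ must be lowest and $y\in H$, then $y$ is a corner of the rectangle, and we move it down by $\sigma$. If $y$ must be lowest and $y\notin H$, we put the port of $f_y$ at distance $\sigma$ below its anchor. We treat $z$ symmetrically. The drawing remains good, and the faces remain convex.

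Put every other port in the interior of its face, off the diagonals, within $O(\sigma)$ of its anchor, and at distance less than $\sigma$ from the strip. This is possible also for a half-strip with vertex $y$ or $z$, because the midpoint of its bounded side has moved by at most $\sigma/2$. The spokes of each port stay inside its face. A spoke can cross only the diagonal of that face with which it shares no endpoint, and this crossing angle tends to $90\dg$ as $\sigma\to0$. So for small $\sigma$ the drawing is good, the ports are sufficiently accurate, and all requirements are met.
\end{proof}

\begin{theorem}\label{th:all}
For every $\eps>0$, every 1-planar graph has a straight-line drawing in which all crossing angles exceed $90\dg-\eps$.
\end{theorem}

\begin{proof}
We show that every full graph $G$ with an uncrossed edge $\W\E$ has a good drawing with the two terminals $\W$ and $\E$. The theorem follows by applying this to the graph of Lemma~\ref{le:full} and one of its outer edges, and then deleting everything that was added. We regard $G$ as embedded on the sphere and use induction on the number of vertices.

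Suppose first that $G$ has a 2-cycle, with vertices $u$ and $v$. Both of its sides contain vertices. Each side, together with one copy of $uv$, forms a smaller full graph. Call them $G_1$ and $G_2$, where $G_1$ has an uncrossed edge $\W\E$. By induction, draw $G_1$ with terminals $\W,\E$ and $G_2$ with terminals $u,v$.

If $\{u,v\}=\{\W,\E\}$, put one drawing entirely above the other. Otherwise choose an interior point of $uv$ in the drawing of $G_1$ that is not a crossing. Add a port with neighbors $u,v$ just beside this point. Its spokes cross only edges that cross $uv$, at nearly the same angles. Substitute the drawing of $G_2$ for this port.

Now suppose that $G$ is simple, and take a face at $\W\E$ as the outer face. If it is a triangle $(\W,\E,\N)$, draw $G$ by Lemma~\ref{le:patch}(T). If it is a kite $(\W,\E,z,\N)$, delete the diagonal $\W z$. This leaves a patch with outer cycle $(\W,\E,\N)$ in which $(\E,\N,z)$ is a face. Draw it so that $z$ is highest, and add the ray $z\W$.

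In both cases we have a good drawing of $G$ with three terminals. To make $\N$ finite, place it at the origin with rays to $\W$ and $\E$. Then substitute our drawing for a port at $(0,-1)$ with neighbors $\W,\E,\N$.
\end{proof}

Theorem~\ref{th:all} strengthens the fact that 1-planar graphs have geometric thickness at most two~\cite{Br}. Indeed, let the graph have $m$ edges and take $\eps=90\dg/m$. Along a cyclic sequence of distinct edges, each crossing the next, the direction changes in each step by $90\dg$ up to an error smaller than $\eps$. The total change is a multiple of $180\dg$, so the sequence has even length. Hence the edges split into two crossing-free sets.

\section{Large angles with one crossing per edge}\label{se:gap}

Let two edges of a 1-planar embedding cross at a point $k$. A \emph{wedge} is a curve that follows one of them from an endpoint to $k$, and then follows the other from $k$ to an endpoint. A \emph{$j$-ring} is a simple closed curve made of $j$ wedges, such that at each of its crossings the two remaining half-edges enter the bounded side. A 2-ring is Thomassen's W-configuration~\cite{Th}.

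\begin{lemma}\label{le:ring}
A straight-line 1-planar drawing has no 2-ring. If it has a 3-ring, then some crossing angle is smaller than $60\dg$.
\end{lemma}

\begin{proof}
A $j$-ring is a polygon with $2j$ corners. Let $\phi_i<180\dg$ be the angle of its $i$-th wedge. The interior angle at the $i$-th crossing is $360\dg-\phi_i$. The interior angles sum to $(2j-2)\,180\dg$, so $\sum_i\phi_i>360\dg$. This is impossible for $j=2$, and for $j=3$ it forces some $\phi_i>120\dg$.
\end{proof}

We shall show that there are no other obstructions. We first draw a patch without separating triangles inside a prescribed triangle.

\begin{lemma}\label{le:piece}
Let $G$ be a patch with outer cycle $(a,b,c)$ and at least one inner vertex, in which every 3-cycle bounds a face. Let $60\dg<\alpha<90\dg$ and $\mu>0$. Suppose that $a,b,c$ are placed as a triangle whose angle at $c$ is smaller than $2\alpha$ and whose angles at $a$ and $b$ are smaller than $180\dg-\alpha$. Then this placement extends to a straight-line drawing of $G$, with the same faces and crossings, that has the following properties.
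\begin{enumerate}
\item[(i)] Among the inner faces that do not contain $ab$, every kite has crossing angle greater than $\alpha-\mu$, and every triangle has all angles smaller than $180\dg-\alpha+\mu$.
\item[(ii)] In the inner face at $ab$, the third vertex or the crossing point sees $ab$ at an angle within $\mu$ of~$2\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o$ minimize $|oa|+|ob|+2\cos\alpha\,|oc|$. The conditions on the angles say exactly that the minimum is not attained at $a$, $b$, or $c$. So the weighted unit vectors from $o$ to $a,b,c$ sum to zero. Hence $o$ lies inside the triangle, sees $ab$ at the angle $2\alpha$, and sees each other side at the angle $180\dg-\alpha$.

Let $H$ be the triangulation obtained from $G$ by turning every crossing into a vertex. Since $G$ is simple, a 3-cycle through such a vertex uses a side of its kite. So every 3-cycle of $H$ bounds a face. If $H$ has four vertices, put the inner one at $o$. Otherwise $H$ has at least six vertices, as the triangulation with five vertices has a separating triangle.

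Give $ab$ the label $180\dg-2\alpha$, every other uncrossed edge the label $\alpha$, and every half of a crossed edge the label $90\dg$. Every face has label sum at least $180\dg$, with equality for the outer face. A 4-cycle with label sum $360\dg$ consists of the crossings of two kites and two vertices common to them. As $G$ is simple, these vertices are the ends of a common side, and the cycle bounds two adjacent faces. Thus (A1) holds.

Take the drawing of $H$ from Lemma~\ref{le:poly}. By (d), every kite is strictly convex, so we can replace its central vertex by two straight diagonals. By (a), the point $o$ with spokes to $a,b,c$ is an exact port for this drawing. Substitute a small copy for it.

As the copy shrinks, (ii) holds by the choice of $o$. The bounds of (i) on crossing angles and on angles at inner vertices follow from Lemma~\ref{le:poly}(c). It remains to bound the angles at $a,b,c$. In a triangular face with one outer vertex, the angle at that vertex tends to zero. In a triangular face at $ac$ or $bc$, the sum of the angles at the two outer vertices tends to $\alpha<180\dg-\alpha$.
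\end{proof}

\begin{theorem}\label{th:gap}
Let $G$ be a geometric 1-planar graph. If $G$ has a 1-planar embedding with no 2-ring and no 3-ring, then $\rho(G)=90\dg$. Otherwise $\rho(G)=60\dg$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:ring}, $G$ has an embedding without 2-rings, and $\rho(G)\le60\dg$ if every such embedding has a 3-ring. It remains to construct the drawings. Start from an embedding without 2-rings, and without 3-rings if there is one. Let $G^+$ be the full graph given by Lemma~\ref{le:full}.

Suppose that every edge of a $j$-cycle of $G^+$, where $j\in\{2,3\}$, borders a kite on the inside of the cycle. These kites are distinct, since a kite has four distinct vertices and its diagonals have no parallel copies. Their wedges then form a $j$-ring. Hence:
\begin{quote}
$(*)$ Every 2-cycle has an edge that borders a triangular face on the inside. If there is no 3-ring, the same holds for every 3-cycle.
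\end{quote}

\noindent{\bf Parallel edges.}
Suppose that an edge $ab$ with a parallel copy lies between two triangular faces $(a,b,c)$ and $(a,b,d)$. A 2-cycle separates $c$ from $d$, so they are distinct and not adjacent. Replace this copy of $ab$ by $cd$. This preserves fullness, $(*)$, and all adjacencies. After finitely many steps, every edge with a parallel copy borders a kite.

Let $e_1,\dots,e_q$ be all copies of an uncrossed edge, ordered so that consecutive copies enclose a bounded region containing no other copy. Suppose that $e_i$ borders a kite on the side facing $e_{i+1}$. By $(*)$, $e_{i+1}$ borders a triangle on the side facing $e_i$, and hence a kite on its other side. Let $h$ be the first such index $i$, or let $h=q$ if there is none. We call $e_h$ \emph{principal} and the other copies \emph{secondary}. Every secondary copy borders a triangle on the side facing the principal copy, and a kite on the other side.

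\smallskip\noindent{\bf Blocks and lenses.}
A \emph{block} is a 3-cycle of principal edges. A \emph{lens} is a 2-cycle formed by a principal edge and one of its secondary copies. No two of these cycles cross, so their interiors are nested or disjoint.

Consider a lens with vertices $a,b$, and let $(a,b,c)$ be the triangular face at its secondary edge. The edge $ac$ of this face is principal. Otherwise $b$ would lie inside a lens on $a,c$, while $c$ lies inside a lens on $a,b$. The same holds for $bc$. So the interior of the lens consists of this face and the block $(a,b,c)$, which we call the \emph{block of the lens}.

We draw $G^+$ from the outside in, starting with an equilateral triangle for the outer cycle. Let $C$ be a block that encloses a vertex and has been drawn as an empty triangle. Consider the maximal ones among the other blocks and lenses within $C$. Delete their interiors, and delete the secondary edges of these lenses. The kite beyond such a secondary edge now has the principal edge as a side.

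What remains within $C$ is a patch with an inner vertex, in which every 3-cycle bounds a face. Draw it by Lemma~\ref{le:piece}, with a side $ab$ and a value $\alpha$ chosen below. Each maximal block is now an empty triangle. For each maximal lens, with vertices $u,v$ say, let $k$ be the crossing of the kite beyond it. Place the third vertex of its block inside the empty triangle $uvk$, very close to $k$. All these triangles have disjoint interiors, and we continue inside each of them.

The result is a straight-line 1-planar drawing that contains $G$. The depth of the recursion is at most the number $n$ of vertices of $G^+$. To control the angles, fix $\eps<10\dg$ and give each block a parameter $\eta$. The outer cycle has $\eta=\eps/2^{n+2}$, and $\eta$ at most doubles at each level. So $\eta\le\eps/4$ throughout. We always take $\mu=\eta/2$.

\smallskip\noindent{\bf The bound $60\dg$.}
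We maintain that all angles of the current block are smaller than $120\dg+2\eta$. Let $ab$ be a longest side and $\alpha=60\dg+\eta$. The angles at $a$ and $b$ are acute, so Lemma~\ref{le:piece} applies. All new crossing angles exceed $60\dg-3\eta$. All angles of the new triangular faces, and of the triangles $uvk$ in the new kites, are smaller than $120\dg+3\eta$. So the invariant holds for the new blocks with parameter $2\eta$. In the end all crossing angles exceed $60\dg-\eps$.

\smallskip\noindent{\bf The bound $90\dg$.}
Suppose that there is no 3-ring. Call a side of a block \emph{free} if it has no parallel copy inside the block and borders a triangular face on the inside. Every block has a free side. To see this, replace each side by its innermost copy within the block and apply $(*)$ to the resulting 3-cycle. The edge found in this way is not secondary, since a secondary one would border a kite on the inside.

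We maintain that the current block has a free side $ab$, such that its angles at $a$ and $b$ are smaller than $90\dg+\eta$ and its third angle is smaller than $180\dg-2\eta$. Apply Lemma~\ref{le:piece} with this side and $\alpha=90\dg-\eta$. As $ab$ is free, the inner face of the patch at $ab$ is a triangle. So all new crossing angles exceed $90\dg-2\eta$.

The new block at $ab$ again has $ab$ as a free side, and its third angle is within $\eta/2$ of $180\dg-2\eta$. It satisfies the invariant with parameter $\eta/2$. Every other new block has all angles smaller than $90\dg+2\eta$. It satisfies the invariant with parameter $2\eta$ and any of its free sides. In the end all crossing angles exceed $90\dg-\eps$.
\end{proof}

\begin{corollary}\label{co:k6}
For every $\eps>0$, every geometric 1-planar graph has a straight-line 1-planar drawing in which all crossing angles exceed $60\dg-\eps$. The graph $K_6$ is geometric 1-planar, and each of its straight-line 1-planar drawings has a crossing angle smaller than $60\dg$.
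\end{corollary}

\begin{proof}
The first claim is part of Theorem~\ref{th:gap}. Two concentric equilateral triangles, one a scaled copy of the other, give a straight-line 1-planar drawing of $K_6$.

Consider any such drawing. Five points whose convex hull has at least four corners span an edge that is crossed twice. So the convex hull of the drawing is a triangle $abc$. Any two inner vertices form a convex quadrangle with the side of $abc$ that their line misses. Its diagonals give a wedge between the ends of that side.

Write $p\prec q$ if $aq$ crosses $bp$. This holds exactly when $\angle baq<\angle bap$ and $\angle abp<\angle abq$, so $\prec$ is transitive. If two pairs of inner vertices used the side $ab$, then some inner vertex would precede both others or follow both others. One of its edges would be crossed twice. Hence the three pairs use three different sides. Their wedges form a 3-ring, and Lemma~\ref{le:ring} applies.
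\end{proof}

\section{Open Problems}\label{se:open}

\begin{description}
\item[Problem 1.] Our drawings use many different scales. Can drawings as in Theorems~\ref{th:all} and~\ref{th:gap} be computed in polynomial time from a suitable 1-planar embedding? Is polynomial area possible in Theorem~\ref{th:all} for a fixed $\eps$?

\item[Problem 2.] Does Theorem~\ref{th:all} extend to graphs that can be drawn with two or three crossings per edge? It fails for four: $K_9$ has such a drawing~\cite{AF}, but it is not the union of two planar graphs.

\item[Problem 3.] The proof of Theorem~\ref{th:gap} may reroute edges. Can angles above $60\dg-\eps$ be achieved for every prescribed 1-planar embedding that admits a straight-line drawing?
\end{description}

\end{document}
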